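\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{wid}

\title{\bf Sharp Efficiency Bounds for\\ Kernel Ridge Regression Confidence Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far kernel ridge regression (KRR) can be from optimal for uniform inference, with no assumptions on eigenvalues, eigenfunctions, or the design. On a covariate space with $N$ points, one explicit penalty gives a finite sample honest band whose width is within a factor of order $(\log N)^{1/4}$ of that of every honest band, at every function well inside the RKHS ball. The factor is sharp. A linear band with the same property exists for every symmetric convex class. On a general covariate space, if the minimax $\sup$ norm rate is $n^{-a}$, then KRR attains $n^{-a/\{1+(1-2a)^2\}}$. This exponent is also sharp, even under oracle tuning. KRR loses a power of $n$ already in a partially linear model for binary histories, where the eigenfunctions are bounded and the eigenvalues decay polynomially.
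\end{abstract}

\section{Introduction and related work}

Kernel ridge regression makes it feasible to regress on rankings, histories, and other covariates that take an enormous number of values. Singh and Vijaykumar (2023) construct confidence sets for this setting, and show that they are nearly minimax in the norm of the reproducing kernel Hilbert space (RKHS). A researcher, however, reports a band, and a band is judged by its width. As those authors point out, the corresponding optimality theory in $\sup$ norm is available only for special kernels.

We ask how much shorter than a KRR band any other honest band can be, when both are given the same kernel and the same design. Pointwise theory and a union bound limit the gain to a factor $(\log N)^{1/2}$, where $N$ is the number of covariate values. For nonstandard data this factor is polynomial in the size of a covariate, because $\log N$ is of order $p$ for binary sequences of length $p$, and of order $p\log p$ for rankings of $p$ items. For an infinite covariate space, the union bound says nothing.

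Our primary contribution is a sharp answer, in two forms. The first is a fourth root law. With a penalty that depends only on $N$, the sample size, the noise level, and the norm bound, KRR is within $C(\log N)^{1/4}$ of every honest band. The competitor may be nonlinear, may have random width, and may be built to be short at the true regression function. For some kernels, no choice of penalty improves the factor. The second form concerns rates. Whenever some estimator converges uniformly at rate $n^{-a}$, the KRR band shrinks at rate $n^{-\gamma(a)}$, where
$$
\gamma(a)=\frac{a}{1+(1-2a)^2},\qquad 0<a<1/2.
$$
No larger exponent is valid for all kernels. Thus KRR always retains more than half of the minimax exponent, yet it can be polynomially suboptimal at every nonparametric rate.

Most previous work on KRR in $\sup$ norm derives rates from conditions on the spectrum and the eigenfunctions (Yang et al., 2017; Fischer and Steinwart, 2020; Chen et al., 2023; Tuo and Zou, 2024). Peng (2026) gives a unified upper bound. Closest to our rate results, Cheng et al.\ (2026) prove that kernel gradient flow is nearly minimax, and yields nearly minimax bands. They assume polynomial eigenvalue decay, a minimal embedding index, and a H\"older continuous kernel on a compact subset of $\R^d$. Our guarantees need none of these conditions. Section~\ref{sec:app} shows that the spectral conditions alone do not make KRR minimax once the Euclidean structure is gone.

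The fourth root law extends the efficiency theory for a single linear functional (Donoho, 1994; Low, 1997; Armstrong and Koles\'ar, 2018). Over a symmetric convex class, that theory shows that an honest interval can improve upon the best fixed length linear interval by only a constant. We find the corresponding factor for $N$ simultaneous intervals. Fourth roots are familiar for Euclidean confidence balls (Li, 1989; Baraud, 2004; Robins and van der Vaart, 2006), and Jia and Polyanskiy (2025) compare Euclidean testing and estimation over orthosymmetric sets. Our bound allows arbitrary functionals and needs no coordinate symmetry.

Section~\ref{sec:model} defines the benchmarks. Section~\ref{sec:main} gives the band and the main results. Section~\ref{sec:priors} presents the two lower bounds behind them, each of which turns the noise of an estimator into a prior. Section~\ref{sec:app} treats preference and sequence data, and gives translation invariant kernels for which every linear smoother loses an unbounded factor. The appendices contain the proofs.

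\section{Model and assumptions}\label{sec:model}

Let $k$ be a bounded kernel on a space $S$, with separable RKHS $H$. We write $\|\cdot\|$ for the norm of $H$, $\|\cdot\|_\infty$ for the supremum over $S$, and $|\cdot|$ for the Euclidean norm. We observe $Y_i=f(X_i)+\varepsilon_i$ for $i\le n$, and write $f(X)\in\R^n$ for the values of $f$ on the design. The function $f$ belongs to a symmetric convex class $\F$. Unless stated otherwise, $\F=\{f\in H:\|f\|\le B\}$. We fix $\alpha\in(0,1/4]$, and $g$ always denotes a standard Gaussian vector. Positive constants $c,C$ may change from line to line.

\subsection{Previous work: Bias and noise in closed form}

Let $K$ be the kernel matrix, let $K_x$ be the row vector with entries $k(x,X_i)$, and put $k_x=k(x,\cdot)$ and $\hat T=n^{-1}\sum_i k_{X_i}\otimes k_{X_i}$. The KRR estimator $\hat f_\lambda(x)=K_x(K+n\lambda)^{-1}Y$ satisfies
\begin{equation}\label{eq:decomp}
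\hat f_\lambda(x)-f(x)=-\lambda\ip{f}{(\hat T+\lambda)^{-1}k_x}+K_x(K+n\lambda)^{-1}\varepsilon .
\end{equation}
The first term is at most $Bv_\lambda(x)$ in absolute value, where
$$
v_\lambda(x)^2=\lambda\ip{k_x}{(\hat T+\lambda)^{-1}k_x}=k(x,x)-K_x(K+n\lambda)^{-1}K_x^\top .
$$
The Gaussian version of the second term is $Z_\lambda(x)=\sigma K_x(K+n\lambda)^{-1}g$. As an element of $H$, it has covariance $\sigma^2n^{-1}\hat T(\hat T+\lambda)^{-2}$. The effective dimension is $d(\lambda)=\tr\{K(K+n\lambda)^{-1}\}$.

\subsection{Goal: Honest and short bands}

\begin{definition}[Honesty and width]
A band $\hat C$ assigns a data dependent interval $\hat C(x)$ to each $x\in S$. It is \emph{honest} if, conditionally on the design, $\P_f\{f(x)\in\hat C(x)\text{ for all }x\}\ge1-\alpha$ for every $f\in\F$. Its half width $\wid(\hat C)$ is half the supremum of the interval lengths. It has \emph{fixed width} if it equals $\hat f\pm r$, where $r$ depends only on the design.
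\end{definition}

\begin{definition}[Minimax radius]
$R_n$ is the infimum of the numbers $r$ for which some estimator satisfies $\P_f(\|\hat f-f\|_\infty>r)\le1/4$ for all $f\in\F$. When the design is random, this probability averages over it.
\end{definition}

\subsection{Main assumption: A bound on the noise}

\begin{assumption}[Convex domination]\label{as:noise}
Conditionally on the design, $\E\phi(\varepsilon)\le\E\phi(\sigma g)$ for every convex $\phi:\R^n\to\R$.
\end{assumption}

The assumption permits heteroscedasticity and skewness. Independent centered errors with $|\varepsilon_i|\le\bar\sigma$ satisfy it with $\sigma=\bar\sigma(\pi/2)^{1/2}$. Indeed, each such error is dominated in convex order by $\bar\sigma\,\mathrm{sign}(g_i)=\sigma\E\{g_i\mid\mathrm{sign}(g_i)\}$.

Our band is honest under Assumption~\ref{as:noise}. In contrast, $R_n$, all competing procedures, and all examples refer to independent $N(0,\sigma^2)$ errors. A competitor therefore needs to be honest only in the Gaussian model.

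\section{Efficiency of ridge confidence bands}\label{sec:main}

\subsection{This work: A finite sample band}

For a Gaussian process $Z$, define the critical value
$$
t_\alpha(Z)=\min_{q\ge0}\left\{q+\alpha^{-1}\E(\|Z\|_\infty-q)_+\right\}\le\alpha^{-1}\E\|Z\|_\infty .
$$
It is the mean of the upper $\alpha$ fraction of the distribution of $\|Z\|_\infty$ (Rockafellar and Uryasev, 2000), so it can be simulated by drawing $g$ repeatedly.

\begin{algorithm}[Bias aware ridge band]\label{alg}
Given $(k,B,\sigma)$ and a penalty $\lambda$ that depends only on the design, report $\hat f_\lambda\pm W(\lambda)$, where
$W(\lambda)=B\sup_{x}v_\lambda(x)+t_\alpha(Z_\lambda)$.
\end{algorithm}

Adding a worst case bias to a critical value is standard. Our contribution is the comparison of $W(\lambda)$ with all other procedures. Since $W(\lambda)$ does not involve the outcomes, one may minimize it over $\lambda$. Doing so preserves honesty and attains all of the upper bounds for KRR below at once.

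\subsection{Main result: The fourth root law}

\begin{theorem}[Efficiency at every interior function]\label{thm:fourth}
Fix any design. There is a constant $C(\alpha)$, depending only on $\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg} is honest under Assumption~\ref{as:noise}. Let $N\le\infty$ be the cardinality of $S$, and put
$$
\lambda_\ell=\frac{\sigma^2\sqrt\ell}{nB^2}.
$$
Suppose that $\ell\ge1$ and $\ell\ge\min\{\log(eN),d(\lambda_\ell)\}$. Then for every honest band $\hat C$ and every $f\in\frac12\F$,
\begin{equation}\label{eq:eff}
\P_f\left\{W(\lambda_\ell)\le C(\alpha)\,\ell^{1/4}\wid(\hat C)\right\}\ge1-3\alpha .
\end{equation}
\item[(b)] Let $N<\infty$ and $\ell=\log(eN)$, and let $\F\subset\R^S$ be any compact symmetric convex class. There is a fixed width band, centered at a linear estimator and honest under Assumption~\ref{as:noise}, whose half width satisfies \eqref{eq:eff} in place of $W(\lambda_\ell)$.
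\end{enumerate}
\end{theorem}

In particular, the KRR band is within $C(\alpha)\ell^{1/4}$ of the shortest fixed width band. A competitor could gain by estimating better than KRR, or by letting its width adapt to the data. The next result shows that either device alone can gain the full factor. Theorem~\ref{thm:fourth} shows that the two gains never multiply.

\begin{theorem}[The fourth root is sharp]\label{thm:sharp}
For each large $p$ there are kernels, designs, and values $(B,\sigma)$, with $2^p\le N\le2^{p+1}$, of each of the following kinds.
\begin{enumerate}
\item[(a)] An honest fixed width band has half width $C(\alpha)$. Yet for some $f\in\F$, with probability tending to one, $\inf_{\lambda>0}\|\hat f_\lambda-f\|_\infty\ge p^{1/4}/4$.
\item[(b)] Every honest fixed width band has half width at least $cp$. Yet some honest band has half width at most $C(\alpha)p^{3/4}$, with probability at least $1-\alpha$, when $f=0$.
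\end{enumerate}
\end{theorem}

\subsection{Main result: The exponent that ridge guarantees}

We now fix the kernel and draw the $X_i$ independently from a distribution $P$. We normalize $B=\sigma=1$.

\begin{theorem}[Sharp rate comparison]\label{thm:rate}
Let $0<a<1/2$ and $\gamma(a)=a/\{1+(1-2a)^2\}$.
\begin{enumerate}
\item[(a)] For every bounded kernel and every $P$ such that $R_n=O(n^{-a})$, the penalty $\lambda=n^{-\gamma(a)/a}$ gives $W(\lambda)=O_p(n^{-\gamma(a)})$.
\item[(b)] There are a bounded kernel on a countable space and a distribution $P$ with full support such that $R_n=O(n^{-a}\log^{3/2}n)$, while for some $c>0$,
$$
\sup_{\|f\|\le1}\P_f\Big\{\inf_{\lambda>0}\|\hat f_\lambda-f\|_\infty\ge c\,n^{-\gamma(a)}\Big\}\to1 .
$$
\end{enumerate}
\end{theorem}

Because $\gamma$ is continuous, part (b) shows that the exponent in part (a) cannot be increased. The infimum over $\lambda$ is inside the probability, so the lower bound covers cross validation, marginal likelihood, and every other way to tune the penalty.

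\section{Nonasymptotic lower bounds}\label{sec:priors}

For an arbitrary kernel there are no explicit bump functions from which to build a lower bound. We instead build priors from the noise process $Z_\lambda$.

\subsection{Perturbations that no test can detect}

Let $\rho$ be the supremum of the numbers $r$ with the following property: some prior on $\{h\in\frac12\F:\|h\|_\infty\ge r\}$ makes the law of $h(X)+\sigma g$ lie within total variation distance $\alpha$ of the law of $\sigma g$. A standard argument shows that $\rho$ limits all honest bands.

\begin{lemma}[From tests to bands]\label{lem:band}
If $\hat C$ is honest and $f\in\frac12\F$, then $\P_f\{\wid(\hat C)\ge\rho/2\}\ge1-3\alpha$.
\end{lemma}

Call a random vector $\zeta$ \emph{subgaussian} if $\E e^{\ip u\zeta}\le e^{|u|^2/2}$ for all $u$. The next result uses the $\chi^2$ method (Ingster and Suslina, 2003).

\begin{proposition}[Undetectable perturbations]\label{prop:hidden}
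Let $\ell\ge1$ and $w>0$. Let $h$ be a random function and $V$ a random variable such that
\begin{enumerate}
\item[(i)] $\zeta=h(X)/\sigma$ is subgaussian, $|\zeta|^2\le V$, and $\E V\le2\ell$;
\item[(ii)] $h\in12\ell^{1/4}\F$ whenever $V\le144\ell$;
\item[(iii)] $\E\|h\|_\infty\ge w$ and $\E\|h\|_\infty^2\le9w^2$.
\end{enumerate}
Then $\rho\ge\sqrt\alpha\,\ell^{-1/4}w/24$.
\end{proposition}

We apply this to the conditional mean of $Z_\lambda$ given the location and sign of its largest absolute value. Conditioning preserves the expected supremum, but it reduces the expected energy on the design to order $\log N$. After division by $(\log N)^{1/4}$, the perturbation is undetectable. At the penalty $\lambda_\ell$, the same division places it in the RKHS ball.

\subsection{Ridge noise as a prior at another sample size}

Gaussian priors are the classical tool for ellipsoids (Pinsker, 1980). We use the following form, in which the design may be fixed or random.

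\begin{proposition}[Gaussian priors]\label{prop:gauss}
Let $Z$ be a centered Gaussian element of $H$ with a nonrandom covariance $\Sigma$ of finite rank. Let $\hat T_m$ be the empirical covariance of a design of size $m$. Suppose that $\tr\Sigma\le B^2/16$, and that $m\Sigma^{1/2}\hat T_m\Sigma^{1/2}\preceq\sigma^2I$ with probability at least $15/16$. Then $\E\|Z\|_\infty\le5R_m$.
\end{proposition}

For Theorem~\ref{thm:rate}(a), we take the noise of KRR at sample size $n$, rescale it, and use it as a prior at the larger sample size $m\approx\lambda^{2a-2}$. The bias is bounded by the minimax radius at the smaller sample size $1/\lambda$. Balancing these two bounds produces $\gamma(a)$.

\section{Preference data and sequence data}\label{sec:app}

\subsection{Testing for effects across preferences}

For rankings of $25$ schools, $N=25!$ and $\log(eN)\approx59$. Theorem~\ref{thm:fourth} recommends $\lambda\approx7.7\sigma^2/(nB^2)$, for every preference kernel and every distribution of preferences. The factor $\ell^{1/4}$ is then about $2.8$, although we have not optimized the constant that multiplies it.

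The same comparison holds for tests. Fix $f_0\in\frac12\F$, for example the hypothesis that a school has no effect at any preference. Reject when the band excludes $f_0$. This test has level $\alpha$, and it has power at least $1-\alpha$ whenever $\|f-f_0\|_\infty>2W(\lambda_\ell)$. We prove below that $\rho\ge c(\alpha)\ell^{-1/4}W(\lambda_\ell)$. Hence every level $\alpha$ test has power at most $2\alpha$ against some $f\in\F$ whose distance from $f_0$ is at least a constant times $\ell^{-1/4}W(\lambda_\ell)$.

\subsection{A partially linear model where ridge is not minimax}

The extremal example in Theorem~\ref{thm:rate} has many rare covariate values. A polynomial loss also occurs without them. Let the covariate be a pair $(u,s)$, uniform on $[0,1]\times\{-1,1\}^{\mathbb N}$, where $s$ is a binary history. With $(\varphi_j)$ the trigonometric basis, consider
$$
k\{(u,s),(u',s')\}=\sum_{j\ge1}j^{-2}\varphi_j(u)\varphi_j(u')+\sum_{i\ge1}i^{-3}s_is_i' .
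$$
The regression function is a periodic Sobolev function of $u$ plus a discounted linear function of the history. The eigenfunctions are uniformly bounded, and the $j$th eigenvalue has order $j^{-2}$.

\begin{proposition}[Polynomial loss with bounded eigenfunctions]\label{prop:plm}
Let $B=\sigma=1$. In this model, $R_n=O(n^{-1/4}\log^{1/2}n)$. For every deterministic sequence of penalties,
$$
\sup_{\|f\|\le1}\P_f\big(\|\hat f_\lambda-f\|_\infty\ge c\,n^{-3/14}\big)\ge1/2-o(1).
$$
\end{proposition}

Errors in the coefficients of $s$ add up in absolute value at the worst history. These coefficients therefore need more shrinkage than Fourier coefficients with the same eigenvalue, and KRR shrinks both equally.

\subsection{Other linear smoothers}

Over a Hilbert ball, linear estimators are minimax up to a constant for a single functional (Donoho, 1994) and for squared $L^2$ loss (Donoho et al., 1990). Juditsky and Nemirovski (2018) prove near optimality, up to logarithms, for a large family of norms. For bands, a constant factor is impossible even with a translation invariant kernel and a balanced design.

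\begin{proposition}[Nonlinear bands can be shorter]\label{prop:nonlinear}
For infinitely many $p$, there are a translation invariant kernel on $S=\mathbb F_2^p$ and a noise level with the following property. Let $B=1$, and observe each of the $N=2^p$ sequences once. An honest fixed width band has half width $9$. Every honest fixed width band centered at an affine function of $Y$ has half width at least $c(\alpha)\log\log N/\log\log\log N$.
\end{proposition}

The shorter band uses a variant of block thresholding (Hall et al., 1998).

\section{Discussion: What ridge gives up}

KRR bands carry an efficiency guarantee for every kernel and every design, and we have found the exact order of that guarantee. Eigenvalue decay does not reveal whether the loss occurs, even when the eigenfunctions are bounded.

The results have three limits. Our band requires the bounds $B$ and $\sigma$, and its coverage may exceed the nominal level. Its critical value involves a maximum over $S$, which can be costly to compute. Finally, we compare KRR with the optimal width without giving a formula for that width up to constants. Proposition~\ref{prop:nonlinear} shows that such a formula would have to account for nonlinear procedures.

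\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6.
\item Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86.
\item Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.} 32.
\item Chen, H., Long, J. and Wu, L. (2023). The $L^\infty$ learnability of reproducing kernel Hilbert spaces. arXiv:2306.02833.
\item Cheng, Y., Chen, Z. and Lin, Q. (2026). Optimal confidence band for kernel gradient flow estimator. arXiv:2605.05768.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.
\item Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. \emph{Ann. Statist.} 18.
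\item Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. \emph{J. Mach. Learn. Res.} 21.
\item Hall, P., Kerkyacharian, G. and Picard, D. (1998). Block threshold rules for curve estimation using kernel and wavelet methods. \emph{Ann. Statist.} 26.
\item Ingster, Y. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Jia, Z. and Polyanskiy, Y. (2025). Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734.
\item Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery from indirect observations. \emph{Math. Stat. Learn.} 1.
\item Li, K.-C. (1989). Honest confidence regions for nonparametric regression. \emph{Ann. Statist.} 17.
\item Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.} 25.
\item Peng, J. (2026). Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358.
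\item Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16.
\item Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34.
\item Rockafellar, R. T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. \emph{J. Risk} 2.
\item Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}.
\item Singh, R. and Vijaykumar, S. (2023). Kernel ridge regression inference with applications to preference data. arXiv:2302.06578, version of July 2026.
\item Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8.
\item Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.
\item Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.
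\end{list}}

\appendix

\section{Lower bound tools}

\paragraph{Background.}
We use Anderson's (1955) inequality in the following form. For a centered Gaussian process $Z$ and a fixed function $h$, we have $\P(\|Z+h\|_\infty\le r)\le\P(\|Z\|_\infty\le r)$. Consequently, increasing the covariance of $Z$ cannot increase $\P(\|Z\|_\infty\le r)$.

\begin{lemma}[Gaussian suprema]\label{lem:sup}
Let $Z$ be a bounded centered Gaussian process of finite rank, and let $w=\E\|Z\|_\infty$. Then $\E\|Z\|_\infty^2\le3w^2$. If $\P(\|Z\|_\infty\le r)\ge1/2$, then $w\le3r$.
\end{lemma}

\begin{proof}
Let $s^2=\sup_x\E Z(x)^2$. The Gaussian Poincar\'e inequality gives $\mathrm{var}\|Z\|_\infty\le s^2$. Considering one point at a time gives $s^2\le\pi w^2/2$ and $s\le1.5r$. The first claim follows. The second holds because a mean is within one standard deviation of a median.
\end{proof}

The next lemma is a form of the entropy bound on selection bias (Russo and Zou, 2016).

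\begin{lemma}[Conditioning on a label]\label{lem:label}
Let $t$ take at most $2N$ values and have any joint distribution with $g$. Then $\eta=\E(g\mid t)$ is subgaussian and $\E|\eta|^2\le2\log(2N)$.
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. If a value of $t$ has probability $p_t>0$ and conditional mean $\eta_t$, then $p_te^{\ip u{\eta_t}}\le e^{|u|^2/2}$ for all $u$. Taking $u=\eta_t$ gives $|\eta_t|^2\le2\log(1/p_t)$. Now average over $t$.
\end{proof}

\paragraph{Main results.}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Take $0<r<\rho$ and a corresponding prior. Let $A$ be the event that $\hat C$ contains $f$ and $\wid(\hat C)<r/2$. For each $h$ drawn from the prior, $f+h$ belongs to $\F$ and is not covered on $A$. Hence $\P_{f+h}(A)\le\alpha$. Averaging over the prior gives $\P_f(A)\le2\alpha$. By honesty at $f$, we obtain $\P_f\{\wid(\hat C)<r/2\}\le3\alpha$. Let $r\uparrow\rho$.
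\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
By (iii) and the Paley--Zygmund inequality, $\P(\|h\|_\infty\ge w/2)\ge1/36$. By (i), $\P(V>144\ell)\le1/72$. So the event $\mathcal E=\{\|h\|_\infty\ge w/2,\ V\le144\ell\}$ has probability at least $1/72$.

Put $s=\sqrt\alpha/12\le1/24$. As the prior, take $\pm s\ell^{-1/4}h$, where $h$ is conditioned on $\mathcal E$ and the sign is an independent fair coin. By (ii), this prior is supported on $\frac12\F$.

Let $\zeta,\zeta'$ be independent and conditioned on $\mathcal E$. The $\chi^2$ divergence of the resulting mixture from the null is
$$
\E\cosh\big(s^2\ell^{-1/2}\ip\zeta{\zeta'}\big)-1
\le(12s^2)^2\,\E\cosh\Big(\frac{\ip\zeta{\zeta'}}{12\sqrt\ell}\Big)
\le(12s^2)^2\cdot72e^{1/2}.
$$
The first inequality uses $\cosh(\tau y)-1\le\tau^2\cosh y$ for $0\le\tau\le1$. For the second, fix $\zeta$, remove the conditioning on $\zeta'$ at the cost of a factor $72$, and use subgaussianity with $|\zeta|\le12\sqrt\ell$. The total variation distance is at most half the square root of the divergence, hence at most $66s^2\le\alpha$. Therefore $\rho\ge s\ell^{-1/4}w/2$.
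\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Take $r>R_m$ and an estimator that attains $r$. Draw $f$ with the law of $Z$, independently of the design. Since $\P(\|Z\|>B)\le1/16$, the estimator is within $r$ of $f$ with probability at least $11/16$.

On the stated event for the design, the posterior is Gaussian with covariance
$$
\Sigma^{1/2}\big(I+m\sigma^{-2}\Sigma^{1/2}\hat T_m\Sigma^{1/2}\big)^{-1}\Sigma^{1/2}\succeq\Sigma/2 .
$$
By Anderson's inequality, every ball of radius $r$ then has posterior mass at most $\P(\|Z\|_\infty\le\sqrt2r)$. This last probability is therefore at least $10/16$, and Lemma~\ref{lem:sup} gives $\E\|Z\|_\infty\le3\sqrt2r$.
\end{proof}

\section{The fourth root law}

\paragraph{Overview.}
By Lemma~\ref{lem:band}, it suffices to prove honesty and to bound each half width by $C(\alpha)\ell^{1/4}\rho$. For a label $t=(x,\varsigma)\in S\times\{-1,1\}$, we write $t(f)=\varsigma f(x)$ and $-t=(x,-\varsigma)$.

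\begin{proof}[Proof of Theorem~\ref{thm:fourth}(a)]
\emph{Step 1: honesty.} Let $Z'$ be the noise term in \eqref{eq:decomp}, and let $q$ attain the minimum that defines $t_\alpha=t_\alpha(Z_\lambda)$. Assumption~\ref{as:noise} gives
$$
\E(\|Z'\|_\infty-q)_+\le\E(\|Z_\lambda\|_\infty-q)_+=\alpha(t_\alpha-q).
$$
If $t_\alpha>q$, Markov's inequality gives $\P(\|Z'\|_\infty>t_\alpha)\le\alpha$. If $t_\alpha=q$, this probability is zero. Adding the bias bound proves honesty. From now on, $\lambda=\lambda_\ell$.

\emph{Step 2: bias.} For $x$ with $k_x\ne0$, put
\begin{equation}\label{eq:spike}
h_x=\frac{B\sqrt\lambda\,(\hat T+\lambda)^{-1}k_x}{\ip{k_x}{(\hat T+\lambda)^{-1}k_x}^{1/2}} .
\end{equation}
Then $h_x(x)=Bv_\lambda(x)$ and $\ip{h_x}{(\hat T+\lambda)h_x}=B^2\lambda$. It follows that $\|h_x\|\le B$ and $|h_x(X)|^2\le n\lambda B^2=\sigma^2\sqrt\ell$. The function $\alpha\ell^{-1/4}h_x$ thus lies in $\frac12\F$, and it shifts the mean of $Y$ by at most $\alpha\sigma$. The point mass at this function is an admissible prior, so
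$$
\rho\ge\alpha\ell^{-1/4}B\sup_xv_\lambda(x).
$$

\emph{Step 3: noise.} Let $w=\E\|Z_\lambda\|_\infty$ and $M=K(K+n\lambda)^{-1}$. If $\log(eN)\le\ell$, let $t$ maximize $t(Z_\lambda)$ and put $\eta=\E(g\mid t)$. Otherwise $\tr M\le\ell$, and we put $\eta=g$. Define
$$
h(x)=\sigma K_x(K+n\lambda)^{-1}\eta,\qquad V=\eta^\top M\eta .
$$
We check the conditions of Proposition~\ref{prop:hidden}. Since $0\preceq M\preceq I$, the vector $\zeta=M\eta$ is subgaussian and $|\zeta|^2\le V$. We have $\E V\le2\ell$, by Lemma~\ref{lem:label} in the first case and by $\E V=\tr M$ in the second. This is (i). Condition (ii) follows from
$$
\|h\|^2=\sigma^2\eta^\top K(K+n\lambda)^{-2}\eta\le\frac{\sigma^2V}{n\lambda}=\frac{B^2V}{\sqrt\ell}.
$$
In the first case $h=\E(Z_\lambda\mid t)$, so $\E\|h\|_\infty\ge\E\,t(h)=\E\,t(Z_\lambda)=w$. In the second case $h=Z_\lambda$. In both, Jensen's inequality and Lemma~\ref{lem:sup} give $\E\|h\|_\infty^2\le3w^2$. This is (iii).

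Hence $t_\alpha(Z_\lambda)\le w/\alpha\le24\alpha^{-3/2}\ell^{1/4}\rho$. Together with Step 2, this gives $W(\lambda_\ell)\le C(\alpha)\ell^{1/4}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}(b)]
\emph{Step 1: the estimator.} Put $\tau=\ell^{1/4}$. For a family $u=(u_t)$ of vectors in $\R^n$, define
$$
b_t(u_t)=\max_{f\in\F}\{t(f)-\ip{u_t}{f(X)}\}\ge0,\qquad
\Phi_u(g)=\max_t\{\sigma\ip{u_t}g/\tau+b_t(u_t)\}.
$$
The map $u\mapsto\E\Phi_u(g)$ is convex and continuous. By the symmetry of $\F$ and of $g$, it is unchanged when $u_t$ is replaced by $-u_{-t}$. To minimize it we may therefore require $u_{-t}=-u_t$, and on that subspace it is coercive. Let $u$ be such a minimizer, with value $D$.

Write $u_x=u_{(x,1)}$, $b_x=b_{(x,1)}(u_x)$, and $Z(x)=\sigma\ip{u_x}g$. Then $\Phi_u=\max_x\{|Z(x)|/\tau+b_x\}$. Hence $\max_xb_x\le D$ and $\E\|Z\|_\infty\le\tau D$. By Lemma~\ref{lem:sup}, $\E\Phi_u^2\le(1+\sqrt3)^2D^2\le9D^2$. As in part (a), the band
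$$
\ip{u_x}Y\pm\{\max_{x'}b_{x'}+t_\alpha(Z)\}
$$
is honest. Its half width is at most $D+\tau D/\alpha$.

\emph{Step 2: duality.} Consider all joint distributions of a label $t$ with $g$. Let $p_t$ be the probability of each label and $\eta_t$ the conditional mean of $g$. The resulting arrays $(p_t,p_t\eta_t)$ form a convex set. It is compact, as the image of the weak$^*$ compact set of randomized rules $g\mapsto t$. For every family $u'$,
$$
\E\Phi_{u'}(g)=\max\sum_t\{\sigma\ip{u'_t}{p_t\eta_t}/\tau+p_tb_t(u'_t)\},
$$
where the maximum is over this set. By the minimax theorem (Sion, 1958), some joint distribution satisfies
$$
D=\sum_{t:\,p_t>0}p_t\inf_{z\in\R^n}\max_{f\in\F}\{t(f)+\ip z{\sigma\eta_t/\tau-f(X)}\}.
$$
Since $\F$ is compact and convex, we may exchange the inner infimum and maximum. Because $D$ is finite, we obtain functions $f_t\in\F$ with $f_t(X)=\sigma\eta_t/\tau$ and $\sum_tp_t\,t(f_t)=D$.

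\emph{Step 3: the prior.} Put $h=\tau f_t$ and $V=|\eta_t|^2$, with $t$ random. Condition (i) of Proposition~\ref{prop:hidden} follows from Lemma~\ref{lem:label}, and (ii) holds because $h\in\tau\F$. We have $\E\|h\|_\infty\ge\tau D$. Moreover, by the definition of $b_{t'}$ and convexity,
$$
\|f_t\|_\infty\le\max_{t'}\{\ip{u_{t'}}{f_t(X)}+b_{t'}(u_{t'})\}=\Phi_u(\eta_t)\le\E\{\Phi_u(g)\mid t\}.
$$
Thus (iii) holds with $w=\tau D$, and $\rho\ge\sqrt\alpha D/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $S$ be the disjoint union of $\{0,\dots,p\}$ and $\{-1,1\}^p$. Put $B=p^{1/4}$ and $\sigma=1/B$. For $\theta\in\R^{p+1}$ define
$$
f_\theta(i)=\theta_i/B,\qquad f_\theta(s)=\theta_0+p^{-3/4}\sum_{i=1}^p\theta_is_i,\qquad\|f_\theta\|=|\theta|.
$$
These functions form an RKHS. Observe each of the points $0,\dots,p$ once, so that $y=BY=\theta+g$.

Estimate $f(i)$ by $0$ and $f(s)$ by $y_0$. For $|\theta|\le B$ the error is at most $1+|g_0|$, which gives the short band. KRR estimates $\theta$ by $\beta y$ for a scalar $\beta\in(0,1)$ determined by $\lambda$. At $\theta=(B,0,\dots,0)$, its largest error on the cube is
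$$
|\beta(B+g_0)-B|+\beta p^{-3/4}\sum_{i=1}^p|g_i|\ge(1-\beta)B-|g_0|+\beta B/2\ge B/2-|g_0|,
$$
provided that $\sum_{i\ge1}|g_i|\ge p/2$. This event and the event $|g_0|\le B/4$ have probability tending to one.

(b) This is the phenomenon found by Li (1989). Take the linear kernel on $S=\{-1,1\}^p$, observe each point once, and let $\sigma^2=n$ and $B=4\sqrt p$. A sufficient statistic is $y=\theta+g\in\R^p$, and $\|f_\theta\|_\infty=\sum_i|\theta_i|\le\sqrt p|\theta|$. Proposition~\ref{prop:gauss} with $\Sigma=I$ gives $R_n\ge cp$, which bounds every honest fixed width band from below.

The statistic $|y|^2$ has mean $p+|\theta|^2$ and variance $2p+4|\theta|^2$. By Chebyshev's inequality, there are constants $C_1,C_2$, depending only on $\alpha$, such that the event $|y|^2\le p+C_1\sqrt p$ has probability at least $1-\alpha$ when $\theta=0$, and at most $\alpha$ when $|\theta|>C_2p^{1/4}$. Report $0\pm C_2p^{3/4}$ on this event, and $0\pm4p$ otherwise. This band is honest.
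\end{proof}

\section{Rates}

\paragraph{Notation.}
Let $T=\E(k_X\otimes k_X)$ and $D_\lambda=\sup_x\ip{k_x}{(T+\lambda)^{-1}k_x}$. For a design of size $m$, the operator $(T+\lambda)^{-1/2}(\hat T_m-T)(T+\lambda)^{-1/2}$ is a centered average of independent rank one operators. Its expected squared Hilbert--Schmidt norm is at most $D_\lambda^2/m$. Hence, with probability at least $1-D_\lambda^2/(m\epsilon^2)$,
\begin{equation}\label{eq:conc}
(1-\epsilon)(T+\lambda)\preceq\hat T_m+\lambda\preceq(1+\epsilon)(T+\lambda).
\end{equation}
We write $b=1-2a\in(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Suppose that $R_m\le Am^{-a}$ for all $m$, and let $\lambda=n^{-1/(1+b^2)}$.

\emph{Step 1: a smaller sample.} Define $h_x$ by \eqref{eq:spike}, with $T$ in place of $\hat T$. Then $\|h_x\|\le1$ and $\int h_x^2\,dP\le\lambda$. At sample size $\lceil1/\lambda\rceil$, the Kullback--Leibler divergence between the models $f=h_x/4$ and $f=0$ is at most $1/16$. Their total variation distance is thus less than $1/2$. The two point argument gives $h_x(x)\le8R_{\lceil1/\lambda\rceil}\le8A\lambda^a$, that is,
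$$
D_\lambda\le64A^2\lambda^{-b}.
$$
Since $2b<1+b^2$, we have $D_\lambda^2/n\to0$. So \eqref{eq:conc} with $\epsilon=1/2$ holds with probability tending to one, for any sample size $m\ge n$.

\emph{Step 2: bias.} Fix a design of size $n$ that satisfies \eqref{eq:conc}. Then $v_\lambda(x)^2\le2\lambda D_\lambda=O(\lambda^{2a})$, and
$d(\lambda)=n^{-1}\sum_i\ip{k_{X_i}}{(\hat T+\lambda)^{-1}k_{X_i}}\le2D_\lambda$.
The covariance $\Sigma_n=n^{-1}\hat T(\hat T+\lambda)^{-2}$ of $Z_\lambda$ therefore satisfies
$$
\Sigma_n\preceq\frac2n(T+\lambda)^{-1},\qquad\tr\Sigma_n\le\frac{2D_\lambda}{n\lambda}.
$$

\emph{Step 3: a larger sample.} Put $m=\lceil\lambda^{-1-b}\rceil\ge n$ and $\Sigma=c(n/m)\Sigma_n$, for a small constant $c=c(A)$. Then $\tr\Sigma\le128cA^2\le1/16$. If an independent design of size $m$ satisfies \eqref{eq:conc}, then
$$
m\hat T_m^{1/2}\Sigma\hat T_m^{1/2}\preceq2c\,\hat T_m^{1/2}(T+\lambda)^{-1}\hat T_m^{1/2}\preceq3cI\preceq I .
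$$
The left side has the same operator norm as $m\Sigma^{1/2}\hat T_m\Sigma^{1/2}$. For large $n$, Proposition~\ref{prop:gauss} thus yields
$$
\E\|Z_\lambda\|_\infty\le5\Big(\frac m{cn}\Big)^{1/2}Am^{-a}=O(m^{b/2}n^{-1/2})=O\big(\lambda^{-b(1+b)/2+(1+b^2)/2}\big)=O(\lambda^a).
$$
Hence $W(\lambda)=O(\lambda^a)=O(n^{-\gamma(a)})$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
\emph{Step 1: construction.} For $j\ge1$, put $\nu_j=2^{-j}$, $d_j=\lceil\nu_j^{-b}\rceil$, and $r_j=\nu_j^{a(1+b)}$. Block $j$ of the space $S$ consists of atoms $(j,i)$ with $i\le d_j$, and cube points $(j,s)$ with $s\in\{-1,1\}^{d_j}$. For vectors $\theta_j\in\R^{d_j}$, define
$$
f(j,i)=\nu_j^a\theta_{ji},\qquad f(j,s)=r_jd_j^{-1/2}\ip{\theta_j}s,\qquad\|f\|^2=\sum_j|\theta_j|^2 .
$$
This is an RKHS with kernel bounded by one. Up to a normalizing constant, let $P$ give mass $1/(j^2d_j)$ to each atom of block $j$, and total mass $8^{-j}$, spread evenly, to its cube.

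Let $n_{ji}$ count the observations at $(j,i)$. For $j\le\log_2n$, its mean has order $n\nu_j^b/j^2\ge n^{2a}/\log_2^2n$. With probability tending to one, all these counts are within a factor two of their means, and we work on this event. Let $\bar\theta_{ji}$ be the average outcome at $(j,i)$ divided by $\nu_j^a$. Given the design, the errors $\bar\theta_{ji}-\theta_{ji}$ are independent centered Gaussians with variances of order $j^2/(n\nu_j)$.

\emph{Step 2: a good estimator.} With probability tending to one, all these errors are at most $C(n\nu_j)^{-1/2}\log^{3/2}n$. At an atom, plug in $\bar\theta_j$ if $\nu_j\ge1/n$, and report zero otherwise. At a cube point, plug in $\bar\theta_j$ if $\nu_j^{1+b}\ge1/n$, and report zero otherwise.

Wherever we report zero, the error is at most $n^{-a}$. Apart from the factor $C\log^{3/2}n$, the plug in error is at most $\nu_j^{-b/2}n^{-1/2}\le n^{-a}$ at atoms. At cube points it is at most of order
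\begin{equation}\label{eq:cube}
r_j\Big(\frac{d_j}{n\nu_j}\Big)^{1/2}\asymp\nu_j^{-b(1+b)/2}n^{-1/2},
\end{equation}
which is $O(n^{-a})$ when $\nu_j^{1+b}\ge1/n$. This proves the bound on $R_n$.

\emph{Step 3: ridge.} Choose $j$ with $\nu_j\asymp n^{-1/(1+b^2)}$. Let $\theta_{j1}=1$, and let all other coefficients vanish. Since $n=O(4^j)$, with probability tending to one no cube point of block $j$ is observed. The KRR coefficients in this block are then $\beta_i\bar\theta_{ji}$, where
$$
\beta_i=\frac{n_{ji}\nu_j^{2a}}{n_{ji}\nu_j^{2a}+n\lambda}.
$$
For every $\lambda$ and $i$, we have $\beta_i\ge\beta_1/4$. Since $n\nu_j/j^2\to\infty$ and $d_j\to\infty$, with probability tending to one we also have $\bar\theta_{j1}\le3/2$ and $\sum_{i\ge2}|\bar\theta_{ji}|\ge cd_j(n\nu_j)^{-1/2}$. These events do not involve $\lambda$.

If $\beta_1\le1/2$, the error at $(j,1)$ is at least $\nu_j^a/4$. Otherwise every $\beta_i$ is at least $1/8$, and the largest error on the cube is at least $r_jd_j^{-1/2}\sum_{i\ge2}|\bar\theta_{ji}|/8$. This is at least a constant times \eqref{eq:cube}, which for our choice of $j$ has order $\nu_j^a$. Finally, $\nu_j^a\asymp n^{-\gamma(a)}$.
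\end{proof}

\section{Sequence data}

\begin{proof}[Proof of Proposition~\ref{prop:plm}]
\emph{Step 1: a good estimator.} Write $f=\sum_j\beta_j\varphi_j+\sum_i\theta_is_i$, where $\sum_jj^2\beta_j^2+\sum_ii^3\theta_i^2\le1$. Estimate $\beta_j$ for $j\le n^{1/2}$, and $\theta_i$ for $i\le n^{1/4}$, by the sample averages of $Y\varphi_j(u)$ and $Ys_i$. Set the other coefficients to zero.

By the Cauchy--Schwarz inequality, both omitted tails are $O(n^{-1/4})$ in $\sup$ norm. The errors in the estimated $\theta_i$ have expected absolute sum $O(n^{-1/4})$. The remaining error is a trigonometric polynomial of degree at most $n^{1/2}$, so its supremum is at most twice its maximum on a grid of $O(n^{1/2})$ points. At each point it is an average of $n$ independent centered terms, whose variance and subexponential norm are both $O(n^{1/2})$. Bernstein's inequality and a union bound give $O_p(n^{-1/4}\log^{1/2}n)$, uniformly in $f$.

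\emph{Step 2: large penalties.} Since the eigenfunctions are bounded, $\lambda D_\lambda\le C(\lambda\wedge1)^{1/2}$. Averaging over $x$ shows that, for some $x$,
$$
\lambda^2\|(T+\lambda)^{-1}k_x\|^2\ge\lambda^2\tr\{T(T+\lambda)^{-2}\}\ge c(\lambda\wedge1)^{1/2}.
$$
Put $\lambda_*=n^{-6/7}$, so that $D_{\lambda_*}^2/n\to0$. Fix a small $\epsilon>0$. With probability tending to one, \eqref{eq:conc} holds at $\lambda_*$, and hence at every $\lambda\ge\lambda_*$.

For such a $\lambda$, let $f$ be the unit vector in the direction $(T+\lambda)^{-1}k_x$. Replacing $\hat T$ by $T$ changes the bias in \eqref{eq:decomp} by at most $2\epsilon(\lambda D_\lambda)^{1/2}$. The absolute bias at $x$ is therefore at least $c\lambda_*^{1/4}=cn^{-3/14}$. The noise is symmetric, so the error is at least this large with conditional probability at least $1/2$.

\emph{Step 3: small penalties.} Let $\lambda\le\lambda_*$ and $f=0$, so that the error is distributed as $Z_\lambda$. For $z\ge0$,
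$$
\frac z{(z+\lambda)^2}\ge\frac z{(z+\lambda_*)(z+2\lambda_*)}=\frac2{z+2\lambda_*}-\frac1{z+\lambda_*}.
$$
By \eqref{eq:conc}, the covariance $\Sigma_n$ of $Z_\lambda$ satisfies
$$
n\Sigma_n\succeq\frac2{1+\epsilon}(T+2\lambda_*)^{-1}-\frac1{1-\epsilon}(T+\lambda_*)^{-1}.
$$
The right side is diagonal in the eigenbasis of $T$. At an eigenvalue $\nu\ge\lambda_*$, its entry is at least $c/\nu$. Hence the coefficients of $s_i$ in $Z_\lambda$, for $i\le\lambda_*^{-1/3}$, have covariance at least $(c/n)I$. The sum of their absolute values is a lower bound for $\|Z_\lambda\|_\infty$. By Anderson's inequality, this sum exceeds $c\lambda_*^{-1/3}n^{-1/2}=cn^{-3/14}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
\emph{Step 1: construction.} Let $L\ge2$, and let $Q$ be a power of two between $CL^{14}$ and $2CL^{14}$, for a large $C=C(\alpha)$. Write a sequence as $x=(x_0,\dots,x_L)$, with $x_j\in\mathbb F_2^{p_j}$ and $p_j=Q^{j+1}$. Then $\log\log N\asymp L\log L$. It therefore suffices to compare the half widths $9$ and $L/5$.

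For $1\le j\le L$, the prefix $x_{<j}$ has length between $Q$ and $2p_{j-1}$. Define $m_j\le Q$ by $2^{m_j}=Q^{2(L-j)+1}$. Choose surjective linear maps $\pi_{ji}$, for $i\le p_j$, from prefixes to $\mathbb F_2^{m_j}$, such that any two distinct prefixes have the same image under at most a fraction $3Q^{-1/2}$ of these maps. Independent uniform choices succeed with positive probability. Indeed, a nonzero difference is sent to zero with probability at most $1/Q$. Hoeffding's inequality bounds its failure probability by $e^{-8p_{j-1}}$, and there are at most $4^{p_{j-1}}$ differences.

For $z\in\mathbb F_2^{m_j}$, put
$$
\psi_{jiz}(x)=p_j^{-1}(-1)^{x_{ji}}1\{\pi_{ji}(x_{<j})=z\},\qquad
f_\theta=\sum_{j,i,z}\theta_{jiz}\psi_{jiz},\qquad
\|f_\theta\|^2=\sum_{j=1}^L\frac{|\theta_j|^2}{Lp_j}.
$$
The kernel $\sum_{j,i,z}Lp_j\psi_{jiz}(x)\psi_{jiz}(x')$ depends only on $x+x'$. The functions $\psi_{jiz}$ are orthogonal under the uniform distribution, and each has mean square $Q^{-2L-3}$. With $\sigma^2=NQ^{-2L-3}$, the least squares coefficients are $y=\theta+g$.

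A \emph{node} $v$ is a prefix $x_{<j}$, for some level $1\le j\le L$. Its \emph{coordinates} are the $p_j$ indices $(j,i,\pi_{ji}(v))$.

\emph{Step 2: affine estimators.} An affine estimator equals a fixed function, plus $\ip{u_x}y$, plus a centered Gaussian term independent of $y$. Suppose that it is the center of an honest band of half width $r$. Since $\alpha<1/2$, its bias is at most $r$. By the symmetry of $\F$, it follows that $|\ip{u_x}\theta-f_\theta(x)|\le r$ whenever $\|f_\theta\|\le1$. Anderson's inequality and Lemma~\ref{lem:sup} give $\E\max_x|\ip{u_x}g|\le3r$.

Define $\theta^x$ by $\theta^x_{jiz}=p_j\psi_{jiz}(x)$. Then $\|f_{\theta^x}\|=1$ and $f_{\theta^x}(x)=L$. Construct a random sequence $x^*$ by setting $x_0^*=0$, and then choosing each $x_j^*$ so that the signs $(-1)^{x^*_{ji}}$ match those of $g$ on the coordinates of $x^*_{<j}$. We have $\E(g\mid x^*=x)=(2/\pi)^{1/2}\theta^x$. Therefore
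$$
3r\ge\E\ip{u_{x^*}}g\ge(2/\pi)^{1/2}(L-r),
$$
which gives $r\ge L/5$.

\emph{Step 3: few nodes carry signal.} Fix $\theta$ with $\|f_\theta\|\le1$, and put $\delta=L^{-3}$. Let $\mu_v$ be the average of $1-e^{-\theta^2/4}$ over the coordinates of $v$. We use the inequalities
$$
\min(z^2,1)/5\le1-e^{-z^2/4}\le|z|,\qquad z\in\R.
$$
Call $v$ \emph{heavy} if $\mu_v\ge\delta$, and suppose that level $j$ has $M$ heavy nodes. Pair the absolute values of $\theta_j$ with the sum of the indicator vectors of their coordinates. Since $|\theta_j|^2\le Lp_j$, the Cauchy--Schwarz inequality gives
$$
(M\delta p_j)^2\le Lp_j\,(Mp_j+3Q^{-1/2}M^2p_j).
$$
As $3Q^{-1/2}\le\delta^2/(2L)$, we get $M\le2L/\delta^2$. So there are at most $2L^8$ heavy nodes in all.

In the other direction, suppose that $\mu_v\le3\delta$. Writing $|z|=\min(|z|,1)\max(|z|,1)$ and applying the Cauchy--Schwarz inequality, we see that the average of $|\theta|$ over the coordinates of $v$ is at most $\{15\delta(1+L)\}^{1/2}\le6/L$.

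\emph{Step 4: the estimator.} Let $\hat\mu_v$ be the average of $1-\sqrt2e^{-y^2/2}$ over the coordinates of $v$. It is unbiased for $\mu_v$. Hoeffding's inequality gives $\P(|\hat\mu_v-\mu_v|>\delta)\le2\exp(-\delta^2Qp_{j-1})$ at level $j$. By a union bound, with probability at least $1-\alpha/2$, we have $|\hat\mu_v-\mu_v|\le\delta$ at all nodes.

Let $J(x)$ be the largest $j$ such that $\hat\mu_{x_{<j}}\ge2\delta$, or zero if there is none. Define
$$
\hat f(x)=\sum_{j\le J(x)}\sum_{i,z}y_{jiz}\psi_{jiz}(x).
$$
On the event above, the omitted levels contribute at most $6$ to the error, by Step 3. If $J=J(x)\ge1$, the node $v=x_{<J}$ is heavy. The noise from levels below $J$ depends on $x$ only through $v$, and for each fixed $v$ it has variance at most $\sum_{j\ge1}1/p_j\le2/Q^2$. The noise from level $J$ is bounded by the average of $|g|$ over the coordinates of $v$. This average has mean at most one and variance at most $1/Q^2$.

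The set of heavy nodes is not random. By Chebyshev's inequality, these two noise terms are at most $1$ and $2$, respectively, for all heavy nodes, except with probability $6L^8/Q^2\le\alpha/2$. Hence $\P_f(\|\hat f-f\|_\infty\le9)\ge1-\alpha$ for every $f\in\F$.
\end{proof}

\end{document}
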